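\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\C{\mathbb{C}}
\def\bh{\bm H}
\def\sQ{\mathcal{Q}}
\def\fa{\mathfrak a}
\def\eps{\varepsilon}
\def\SL{{\rm SL}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of a polyharmonic Maass form]{A short construction of the polyharmonic Maass form of depth $3/2$ for $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F30, 11F27}

\begin{abstract}
Ahlgren, Andersen, and Samart constructed a polyharmonic Maass form on the full modular group whose coefficients are traces of CM values and cycle integrals of a modular function of level $6$. They work at a pole of a family of Poincar\'e series, and they indicate a second route through the regularized theta lift of Bruinier, Funke, and Imamo\=glu. We give a short proof of their theorem in which the form is one absolutely convergent integral. Its coefficients, including those of square index, are computed using Poisson summation and the mean value property of harmonic functions.
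\end{abstract}

\maketitle

\section{Introduction}

The prototype for the form studied in this note has level $4$. Write $\tau=x+iy$ and $q=e(\tau)=e^{2\pi i\tau}$, let $\xi_k:=2iy^k\overline{\partial/\partial\bar\tau}$, and for $y>0$ put
\begin{equation}\label{eq:special}
\beta_k(y):=\frac{\Gamma(1-k,y)}{\Gamma(1-k)},\qquad
\alpha(y):=\frac{\sqrt y}{4\pi}\int_0^\infty e^{-\pi yt}t^{-\frac12}\log(1+t)\,dt.
\end{equation}
Zagier \cite{Z1} used $\beta_{3/2}$ to complete the generating series of the Hurwitz class numbers to a modular form of weight $3/2$. Duke, Imamo\=glu, and T\'oth \cite{DIT} found a preimage of Zagier's form under $\xi_{1/2}$ whose expansion involves $\beta_{1/2}$, $\alpha$, and real quadratic class numbers. Its coefficients of square index were later determined by Bruinier, Funke, and Imamo\=glu \cite{BFI}. See Matsusaka \cite{Mat} for higher depth.

On the full modular group, partitions take the place of class numbers. Let $p(m)$ be the partition function, let $\spt(m)$ be Andrews' smallest parts function, and set $s(m):=\spt(m)+\frac1{12}(24m-1)p(m)$, so that $s(0)=-\frac1{12}$. With $\chi_{12}=\left(\frac{12}{\cdot}\right)$, extended by zero to non-integers, we have $\eta(\tau)=\sum_{b\geq1}\chi_{12}(b)q^{b^2/24}$. Define
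\begin{equation}\label{eq:F}
F(\tau):=\sum_{m\geq0}s(m)q^{m-\frac1{24}}-\frac12\sum_{b\geq1}\chi_{12}(b)\,b\,\beta_{\frac32}\Big(\frac{\pi b^2y}6\Big)q^{-\frac{b^2}{24}}.
\end{equation}
Termwise differentiation gives $\xi_{3/2}F=-\frac{\sqrt6}{4\pi}\eta$. A theorem of Bringmann \cite{Br}, in the form given in \cite[\S3]{AA}, states that
\begin{equation}\label{eq:bringmann}
\eta F\ \text{ transforms with weight $2$ on $\SL_2(\Z)$.}
\end{equation}

The main theorem of Ahlgren, Andersen, and Samart \cite[Theorem~3]{AAS}, recalled as Theorem~\ref{thm:main} below, gives an explicit modular preimage $\bh$ of $-2\sqrt6F$ under $\xi_{1/2}$. They obtain $\bh$ from a family of Poincar\'e series at a pole. This requires a spectral estimate for sums of Kloosterman sums \cite{AA}, refined to be polynomial in the index, together with identities from \cite{An2} that convert Kloosterman sums into cycle integrals of a second family of Poincar\'e series. They note that one could instead apply \cite{BFI}. There a divergent theta integral is regularized, and its coefficients are computed with a specially constructed Green function \cite[\S\S5, 7, 8]{BFI}. The resulting regularized periods would then have to be compared with those of \cite{AAS}. On both routes the square indices cause most of the work.

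Our goal is a short, self-contained proof. We show that
\[
\bh(\tau)=\frac1{2\pi}\int_{\Gamma^*\backslash\H}f(z)\,\Theta^\flat(\tau,z)\,d\nu(z),
\]
where $f$ is a modular function of level $6$ and $\Theta^\flat$ is a Siegel theta function with its leading term removed near the cusp. The integral converges absolutely, and it is modular because $\Theta^\flat$ is. After unfolding, each quadratic form contributes a Gaussian average around a point or a geodesic. For a harmonic function, such an average depends only on the value at the point or the integral along the geodesic. The main observation is that the dampened functions in the traces of square index are themselves harmonic. Hence one lemma treats closed and infinite geodesics alike, and the dampening leaves only two elementary integrals. No Poincar\'e series, Kloosterman sums, Green functions, or continuation in a spectral parameter are needed. As in \cite{AAS}, we quote \eqref{eq:bringmann}; it enters only in the last step, to identify $\xi_{1/2}\bh$.

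The closest earlier work is \cite{BFI}, which uses the same kind of kernel and its behavior at the cusps. Unfolding this kernel against cusp forms goes back to Maass \cite{Ma}, Duke \cite{Du}, and Katok and Sarnak \cite{KS}. The level $6$ setting is that of \cite{BO,AA}, and the dampened functions are due to Andersen \cite{An1,An2}. Truncation is a standard device in the trace formula and the Rankin--Selberg method \cite{Ar,Z2}, and Lemma~\ref{lem:square}(3) is a weighted orbital integral of the kind familiar there. For theta integrals over a truncated modular curve, see also \cite{GT}. What appears to be new is the use of dampening inside the theta integral, in \eqref{eq:key}.

Section~\ref{sec:statement} contains the definitions and the statement. The integral is introduced in Section~\ref{sec:def}, and Sections~\ref{sec:nonsquare} and~\ref{sec:square} treat its coefficients of nonsquare and square index. We do not revisit the level $4$ results or the inner product formulas of \cite{AAS}.

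\section{The polyharmonic Maass form $\bh(\tau)$}\label{sec:statement}

Write $z=u+iv\in\H$ and $d\nu=v^{-2}\,du\,dv$. Let $\Gamma:=\Gamma_0(6)/\{\pm1\}$; this group has no elliptic elements. Its extension $\Gamma^*$ by the Atkin--Lehner involutions consists of the matrices
\begin{equation}\label{eq:sigma}
\sigma=\pm\frac1{\sqrt r}\begin{pmatrix}rj&k\\6l&rm\end{pmatrix},\qquad r\mid6,\quad j,k,l,m\in\Z,\quad\det\sigma=1.
\end{equation}
The four cosets of $\Gamma$ are indexed by $r$, and the M\"obius function defines a character $\mu(\sigma):=\mu(r)$. The function
\[
f(z):=\frac1{24}\,\frac{E_4(z)-4E_4(2z)-9E_4(3z)+36E_4(6z)}{(\eta(z)\eta(2z)\eta(3z)\eta(6z))^2}=e(-z)+12+77e(z)+\cdots
\]
is holomorphic on $\H$, and $f(\sigma z)=\mu(\sigma)f(z)$ for $\sigma\in\Gamma^*$ \cite[\S3]{AA}. The group $\Gamma^*$ is transitive on $\mathbb P^1(\Q)$, and the stabilizer $\Gamma_\infty$ is generated by $z\mapsto z+1$. For each $\fa\in\mathbb P^1(\Q)$ choose $\sigma_\fa\in\Gamma^*$ with $\sigma_\fa\fa=\infty$. These elements represent $\Gamma_\infty\backslash\Gamma^*$.

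Let $L$ be the set of integral binary quadratic forms $Q=[a,b,c]$ with $6\mid a$ and $(b,6)=1$, and put $\eps(Q):=\chi_{12}(b)$. The discriminant $n=b^2-4ac$ is $1$ modulo $24$, and $n$ will always denote such an integer. Let $L_n\subset L$ consist of the forms of discriminant $n$. Let $\sQ_n\subset L_n$ consist of those with $b\equiv1\pmod{12}$ and, if $n<0$, with $a>0$.

Matrices act on forms by $\sigma Q:=Q\circ\sigma^{-1}$. The matrix \eqref{eq:sigma} preserves $L_n$ and multiplies $b$ modulo $12$ by $2rjm-1=1+12kl/r$, which is congruent to $1,7,5,11$ for $r=1,2,3,6$. Consequently $\eps(\sigma Q)=\mu(\sigma)\eps(Q)$, and the stabilizer $\Gamma_Q$ of $Q$ in $\Gamma^*$ lies in $\Gamma$. It also follows that the finite set $\Gamma\backslash\sQ_n$ represents the $\Gamma^*$-orbits in $L_n$ if $n>0$, and the positive definite orbits if $n<0$.

Define the harmonic function
\[
\phi(z):=e(-z)-e(-\bar z)=2\sinh(2\pi v)\,e(-u),
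\]
and for $Q\in L$ define the dampened function
\begin{equation}\label{eq:fQ}
f_Q(z):=f(z)-\sum_{Q(\fa)=0}\mu(\sigma_\fa)\big(\phi(\sigma_\fa z)+6\big).
\end{equation}
The sum runs over the roots of $Q$ in $\mathbb P^1(\Q)$, so it has two terms if $n$ is a square and is empty otherwise. We have $f_{\sigma Q}(\sigma z)=\mu(\sigma)f_Q(z)$ for $\sigma\in\Gamma^*$.

For $n<0$ let $z_Q$ be the root of $Q$ in $\H$. For $n>0$ let $C_Q$ be the quotient by $\Gamma_Q$ of the geodesic joining the roots, oriented so that $dz/Q(z,1)$ is positive. This differential is invariant under $(Q,z)\mapsto(\sigma Q,\sigma z)$ for $\sigma\in\SL_2(\R)$. The traces are
\[
\Tr_n(f):=\sum_{Q\in\Gamma\backslash\sQ_n}f(z_Q)\quad(n<0),\qquad
\Tr_n(f):=\frac1{2\pi}\sum_{Q\in\Gamma\backslash\sQ_n}\int_{C_Q}f_Q(z)\frac{dz}{Q(z,1)}\quad(n>0).
\]

\begin{remark}
These are the traces of \cite{AAS}. There $f$ is written as a continued Poincar\'e series, and $f_Q$ is obtained by deleting two of its terms and subtracting the constant term at the roots of $Q$. The deleted terms are the $\mu(\sigma_\fa)\phi(\sigma_\fa z)$. The constant is printed in \cite[\S5]{AAS} as $12$, which is its value for the forms $[0,b,c]$ used in the computation there. For $Q\in\sQ_n$ it must be read as $12\chi_{12}(\sqrt n)$, as in \eqref{eq:fQ}, since no other constant makes the integral converge.
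\end{remark}

At squares, the general Hurwitz function of \cite{AAS} is given by
\begin{equation}\label{eq:hstar}
h^*(b^2)=\frac1\pi\sum_{c\bmod b}\log\frac b{(b,c)}.
\end{equation}
We continue $\beta_{1/2}$ to negative arguments using $\sqrt{-y}=i\sqrt y$. Explicitly,
\begin{equation}\label{eq:E}
E(y):=-i+i\beta_{\frac12}\Big(\frac{-\pi y}6\Big)=\int_0^y\frac{e^{\pi t/6}}{\sqrt{6t}}\,dt.
\end{equation}
Let $\chi$ be the multiplier of $\eta$, and let $\Delta_{1/2}:=-\xi_{3/2}\xi_{1/2}$. A real analytic function $h$ on $\H$ is a \emph{polyharmonic Maass form of weight $\frac12$ and depth $\frac32$ on $\SL_2(\Z)$ with multiplier $\chi$} if $h/\eta$ is $\SL_2(\Z)$-invariant, $h$ grows at most exponentially at $\infty$, and $\Delta_{1/2}h$ is weakly holomorphic.

\begin{theorem}[Ahlgren, Andersen, and Samart]\label{thm:main}
Define
\begin{multline}\label{eq:H}
\bh(\tau):=-i\,q^{\frac1{24}}+\sum_{0<n\equiv1(24)}\Tr_n(f)q^{\frac n{24}}+12\sum_{b\geq1}\frac{\chi_{12}(b)}b\,h^*(b^2)q^{\frac{b^2}{24}}+i\beta_{\frac12}\Big(\frac{-\pi y}6\Big)q^{\frac1{24}}\\
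+\sum_{0>n\equiv1(24)}\frac{\Tr_n(f)}{\sqrt{|n|}}\beta_{\frac12}\Big(\frac{\pi|n|y}6\Big)q^{\frac n{24}}+24\sum_{b\geq1}\chi_{12}(b)\,\alpha\Big(\frac{b^2y}6\Big)q^{\frac{b^2}{24}}.
\end{multline}
Then $\bh$ is a polyharmonic Maass form on $\SL_2(\Z)$ with weight $\frac12$, depth $\frac32$, and multiplier $\chi$. It satisfies $\xi_{1/2}\bh=-2\sqrt6F$ and $\Delta_{1/2}\bh=-\frac3\pi\eta$.
\end{theorem}

\section{Definition of the theta integral $I(\tau)$}\label{sec:def}

For a real form $Q=[a,b,c]$ and for $\lambda\in\R$, set
\[
\lambda_Q(z):=\frac{a|z|^2+bu+c}v=av+\frac{Q(u,1)}v,\qquad g(\lambda):=\sqrt{y/6}\;e^{-\pi y\lambda^2/6}.
\]
The function $g$ is even and has integral $1$. We have $\lambda_{\sigma Q}(\sigma z)=\lambda_Q(z)$ for $\sigma\in\SL_2(\R)$, and
\begin{equation}\label{eq:majorant}
2\lambda_Q(z)^2+b^2-4ac=2a^2v^2+(2au+b)^2+\frac{2(au^2+bu+c)^2}{v^2}.
\end{equation}
Since this is positive definite in $(a,b,c)$, we may define the theta function
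\[
\Theta(\tau,z):=\sum_n\Theta_n(z)\,q^{\frac n{24}},\qquad\Theta_n(z):=\sum_{Q\in L_n}\eps(Q)\,g(\lambda_Q(z)).
\]
We suppress the dependence of $g$ and $\Theta_n$ on $y$.

If $\sigma\in\Gamma^*$ does not fix $\infty$, then \eqref{eq:sigma} gives $\im\sigma z\leq1/(6v)$. Hence the horodiscs
\[
U_\fa:=\{z:\im\sigma_\fa z>1/\sqrt6\}
\]
are pairwise disjoint. The complement of their union is compact modulo $\Gamma^*$. Let $V(z):=\mu(\sigma_\fa)\im\sigma_\fa z$ on $U_\fa$, and let $V(z):=0$ outside the horodiscs. As functions of $z$, each of $f$, $\Theta$, and $V$ transforms under $\Gamma^*$ by the character $\mu$. We define
\begin{equation}\label{eq:I}
\Theta^\flat(\tau,z):=\Theta(\tau,z)-2\eta(\tau)V(z),\qquad
I(\tau):=\frac1{2\pi}\int_{\Gamma^*\backslash\H}f(z)\,\Theta^\flat(\tau,z)\,d\nu.
\end{equation}

\begin{proposition}\label{prop:I}
The integral $I(\tau)$ converges absolutely and is real analytic, and $I/\eta$ is $\SL_2(\Z)$-invariant. Its Fourier expansion is $I(\tau)=\sum_nI_n(y)q^{n/24}$, where
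\begin{equation}\label{eq:In}
I_n(y)=\frac1{2\pi}\int_{\Gamma^*\backslash\H}f\cdot\big(\Theta_n-2\chi_{12}(\sqrt n)V\big)\,d\nu.
\end{equation}
\end{proposition}

This rests on two classical properties of the kernel, which we prove after the proposition.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item The quotient $\Theta(\tau,z)/\eta(\tau)$ is $\SL_2(\Z)$-invariant in $\tau$.
\item For $z\in U_\infty$ we have $\Theta(\tau,z)-2v\,\eta(\tau)\ll e^{-\delta v^2}$ with $\delta>0$. This holds uniformly for $(x,y)$ in a small complex neighborhood of any given point of $\R\times\R_{>0}$, and $\Theta$ is holomorphic in $(x,y)$ there.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
The quotient $\Gamma^*\backslash\H$ is the union of a compact set and $\Gamma_\infty\backslash U_\infty$, and on the latter $f\ll e^{2\pi v}$. By part (2) of the lemma, the integral converges absolutely and uniformly on such complex neighborhoods. So $I$ is real analytic, and its Fourier coefficients in $x$ may be computed under the integral sign. Part (1) gives the invariance.
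\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
Invariance under $\tau\mapsto\tau+1$ holds because $n\equiv1\pmod{24}$. On the space of real forms use the coordinates
\[
(X_1,X_2,X_3):=\frac1{\sqrt{12}}\Big(2au+b,\ av-\frac{Q(u,1)}v,\ av+\frac{Q(u,1)}v\Big).
\]
Then $dX=da\,db\,dc/(6\sqrt{12})$ and
\[
\langle Q,Q'\rangle:=X_1X_1'+X_2X_2'-X_3X_3'=\frac{bb'}{12}-\frac{ac'+a'c}6.
\]
In these coordinates,
\[
\Theta(\tau,z)=\sqrt{y/6}\,\sum_{Q\in L}\eps(Q)\Phi_\tau(Q),\qquad\Phi_\tau(Q):=e^{\pi i\tau(X_1^2+X_2^2)-\pi i\bar\tau X_3^2}.
\]
The Fourier transform of this Gaussian is
\[
\widehat\Phi_\tau(Q'):=\int_{\R^3}\Phi_\tau(Q)\,e(\langle Q,Q'\rangle)\,dX=|\tau|^{-1}(-i\tau)^{-\frac12}\Phi_{-1/\tau}(Q').
\]
Since $\sum_{b\bmod12}\chi_{12}(b)e(bb'/12)=\sqrt{12}\,\chi_{12}(b')$, Poisson summation over $(a,b,c)\in6\Z\times\Z\times\Z$ gives $\sum_L\eps\Phi_\tau=\sum_L\eps\widehat\Phi_\tau$. Thus $\Theta(-1/\tau,z)=\sqrt{-i\tau}\,\Theta(\tau,z)$. This is the transformation law of $\eta$, so (1) follows.

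For $(x,y)$ in a small complex neighborhood, with $\bar\tau$ read as $x-iy$, we have $|\Phi_\tau|\leq e^{-\delta_0|X|^2}$ for some $\delta_0>0$. This gives holomorphy. Note that $12|X|^2$ is the right side of \eqref{eq:majorant}. Summing over $c$, then $b$, then $a$, we find that the terms with $a\neq0$ contribute $O(ve^{-6\delta_0v^2})$.

Forms with $a=0$ occur only for $n=b^2$ with $b\geq1$, and they are the forms $\pm[0,b,c]$. By Poisson summation in $c$, their contribution to $\Theta_n$ is
\begin{equation}\label{eq:cusp}
\Theta_n^\infty(z):=2\chi_{12}(b)\sum_{c\in\Z}g\Big(\frac{bu+c}v\Big)=2\chi_{12}(b)\,v\sum_{m\in\Z}e^{-6\pi m^2v^2/y}\,e(mbu).
\end{equation}
Multiply by $q^{b^2/24}$ and sum over $b$. The terms with $m=0$ give $2v\,\eta(\tau)$, and the others give $O(ve^{-6\pi v^2\re(1/y)})$. This proves (2).
\end{proof}

\section{Harmonic functions and the coefficients of nonsquare index}\label{sec:nonsquare}

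We first bound $f$ in terms of $\lambda_Q$. For $Q\in L_n$ let
\[
R_Q:=\H\setminus\bigcup_{Q(\fa)=0}U_\fa,
\]
so that $R_Q=\H$ unless $n$ is a square. If $\fa$ is not a root of $Q$, then the first coefficient of $\sigma_\fa Q$ is a nonzero integer, and \eqref{eq:majorant} gives $\im\sigma_\fa z\leq|\lambda_Q(z)|+\sqrt{|n|}$. Now $f\ll e^{2\pi\im\sigma_\fa z}$ on $U_\fa$, and $f$ is bounded outside the horodiscs. Therefore
\begin{equation}\label{eq:growth}
f(z)\ll_ne^{2\pi|\lambda_Q(z)|}\qquad\text{for }z\in R_Q.
\end{equation}

Suppose that $n>0$. Choose $\kappa\in\SL_2(\R)$ with $\kappa Q=[0,\sqrt n,0]$, and write $\kappa z=e^{t+i\theta}$ with $t\in\R$ and $0<\theta<\pi$. Then
\begin{equation}\label{eq:coords}
\lambda:=\lambda_Q(z)=\sqrt n\cot\theta,\qquad d\nu=\frac{dt\,d\lambda}{\sqrt n}.
\end{equation}
The geodesic is the line $\theta=\frac\pi2$, and on it $dz/Q(z,1)=dt/\sqrt n$. If $n$ is not a square, then $\Gamma_Q$ is infinite cyclic and acts by translations in $t$. The next lemma is a mean value property for geodesics.

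\begin{lemma}\label{lem:mean}
Let $Q\in L_n$ with $n>0$, and let $h$ be a $\Gamma_Q$-invariant harmonic function on $\H$. Suppose that, for some $A>0$, either $\Gamma_Q$ is infinite and $h\ll e^{A|\lambda|}$, or $\Gamma_Q$ is trivial and $h\ll e^{A|\lambda|-|t|}$. Then
\[
\int_{\Gamma_Q\backslash\H}h\,g(\lambda_Q)\,d\nu=\int_{C_Q}h(z)\frac{dz}{Q(z,1)},
\]
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Absolute convergence follows from \eqref{eq:coords}. Regard $h$ as a harmonic function of $\zeta=t+i\theta$. Let $J$ be a period interval in the first case, and let $J=\R$ in the second. The integral $M(\zeta):=\int_Jh(\zeta+w)\,dw$ converges locally uniformly, so $M$ is harmonic. It does not depend on $t$, and hence $M=M_0+M_1\cdot(\theta-\frac\pi2)$ with constants $M_0$ and $M_1$. Since $\theta-\frac\pi2$ is an odd function of $\lambda$, the left side equals
\[
\frac1{\sqrt n}\int_\R M\,g(\lambda)\,d\lambda=\frac{M_0}{\sqrt n},
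\]
which is the right side.
\end{proof}

If $n>0$ is not a square, then by \eqref{eq:growth} the lemma applies to $h=f$. Unfolding \eqref{eq:In} gives
\begin{equation}\label{eq:pos}
I_n(y)=\frac1{2\pi}\sum_{Q\in\Gamma\backslash\sQ_n}\int_{\Gamma_Q\backslash\H}f\,g(\lambda_Q)\,d\nu=\Tr_n(f).
\end{equation}

If $n<0$, then $Q$ and $-Q$ contribute equally to $\Theta_n$. For $Q\in\sQ_n$ take geodesic polar coordinates $(\rho,\theta)$ about $z_Q$. Then $\lambda=\lambda_Q=\sqrt{|n|}\cosh\rho$ and $d\nu=d\lambda\,d\theta/\sqrt{|n|}$. The mean of $f$ over each circle about $z_Q$ is $f(z_Q)$, as one sees in the disc model. Unfolding, again justified by \eqref{eq:growth}, gives
\begin{equation}\label{eq:neg}
I_n(y)=\frac1\pi\sum_{Q\in\Gamma\backslash\sQ_n}\frac{2\pi f(z_Q)}{\sqrt{|n|}}\int_{\sqrt{|n|}}^\infty g(\lambda)\,d\lambda=\frac{\Tr_n(f)}{\sqrt{|n|}}\,\beta_{\frac12}\Big(\frac{\pi|n|y}6\Big).
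\end{equation}

\section{The coefficients of square index and the proof of Theorem~\ref{thm:main}}\label{sec:square}

The remaining coefficients are as follows.

\begin{proposition}\label{prop:square}
Let $n=b^2$ with $b\geq1$ and $(b,6)=1$. Then
\[
I_n(y)=\Tr_n(f)+\chi_{12}(b)\Big(\frac{12}b\,h^*(n)+24\,\alpha\Big(\frac{ny}6\Big)\Big)+\delta_{n,1}E(y).
\]
\end{proposition}

We prepare for the proof by describing the forms of discriminant $n=b^2$.

\begin{lemma}\label{lem:square}
\begin{enumerate}
\item The forms $Q=[0,b,c]$ with $0\leq c<b$ represent $\Gamma^*\backslash L_n$, and their stabilizers are trivial. For such $Q$ we have $\mu(\sigma_\fa)=1$ at both roots.
\item For such $Q$, the function $f_Q$ satisfies the hypotheses of Lemma~\ref{lem:mean}.
\item For such $Q$ we have
\[
\int_{R_Q}g(\lambda_Q)\,d\nu=\frac2b\log\frac b{(b,c)}+\frac{4\pi}b\,\alpha\Big(\frac{ny}6\Big).
\]
\end{enumerate}
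\end{lemma}

\begin{proof}
The oriented geodesic of a form in $L_n$ ends at a cusp, and this cusp is $\infty$ exactly when the form is $[0,b,c]$ for some $c$. The group $\Gamma^*$ is transitive on cusps, and the generator of $\Gamma_\infty$ sends $c$ to $c-b$. This gives the representatives and stabilizers. Write $c/b=c'/b'$ in lowest terms, with $b'=b/(b,c)$. Since $(6c',b')=1$, there is an element
\[
\sigma=\frac1{\sqrt6}\begin{pmatrix}6j&k\\6b'&6c'\end{pmatrix}\in\Gamma^*.
\]
It sends the second root $-c/b$ to $\infty$ and has $\mu(\sigma)=1$. This proves (1), and shows that
\[
f_Q(z)=f(z)-12-\phi(z)-\phi(\sigma z).
\]
In particular, $f_Q$ is harmonic.

Take $\kappa z=\sqrt6\,(b'z+c')=e^{t+i\theta}$, and put
\[
T:=\log\frac{b'}{\sin\theta}=\log b'+\frac12\log\Big(1+\frac{\lambda^2}n\Big).
\]
Then $\sqrt6\,v=e^{t-T}$ and $\sqrt6\,\im\sigma z=e^{-t-T}$, so $R_Q$ is the region $|t|\leq T$. On this region $f_Q\ll e^{2\pi|\lambda|}$ by \eqref{eq:growth}. For $t>T$ we have $f(z)-12-\phi(z)\ll e^{-2\pi v}$ and $\phi(\sigma z)\ll\im\sigma z\ll1/v$, so $f_Q\ll1/v\ll e^{T-t}$. Since $f(\sigma z)=f(z)$, exchanging the roles of $z$ and $\sigma z$ gives $f_Q\ll e^{T+t}$ for $t<-T$. Hence on all of $\H$,
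\[
f_Q\ll_ne^{2\pi|\lambda|+T-|t|}\ll_ne^{8|\lambda|-|t|},
\]
which is (2).

By \eqref{eq:coords}, the integral in (3) is $\frac1b\int_\R2T\,g(\lambda)\,d\lambda$. Taking $\lambda^2/n$ as the variable of integration and comparing with \eqref{eq:special}, we find that $\int_\R\log(1+\lambda^2/n)\,g(\lambda)\,d\lambda=4\pi\alpha(ny/6)$. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Let $\mathbf 1_S$ denote the indicator function of a set $S$. Put
\[
\psi:=\phi+12\cdot\mathbf 1_{U_\infty},\qquad
f_Q^\flat(z):=f(z)-\sum_{Q(\fa)=0}\mu(\sigma_\fa)\psi(\sigma_\fa z).
\]
In the term of $f\Theta_n$ indexed by $Q$, write $f$ as $f_Q^\flat$ plus its two cusp terms, and collect the cusp terms according to $\fa$. This is allowed because, for fixed $z$, the numbers $\psi(\sigma_\fa z)$ are bounded. As $Q$ runs over the forms in $L_n$ with root $\fa$, the form $\sigma_\fa Q$ runs over those with first coefficient $0$. So the terms belonging to $\fa$ add up to $(\psi\Theta_n^\infty)(\sigma_\fa z)$. The integrand in \eqref{eq:In} is therefore
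\begin{equation}\label{eq:key}
f\cdot\big(\Theta_n-2\chi_{12}(b)V\big)=\sum_{Q\in L_n}\eps(Q)\,f_Q^\flat\,g(\lambda_Q)+\sum_{\sigma\in\Gamma_\infty\backslash\Gamma^*}K\circ\sigma,
\end{equation}
where
\[
K:=\psi\,\Theta_n^\infty-2\chi_{12}(b)\,v\,f\,\mathbf 1_{U_\infty}.
\]
We unfold the two sums separately.

For $Q=[0,b,c]$ we have $f_Q^\flat=f_Q+12\cdot\mathbf 1_{R_Q}$. By Lemmas~\ref{lem:mean} and~\ref{lem:square}, the first sum unfolds to absolutely convergent integrals, and it contributes
\[
\frac{\chi_{12}(b)}{2\pi}\sum_{\substack{Q=[0,b,c]\\0\leq c<b}}\bigg(\int_{C_Q}f_Q(z)\frac{dz}{Q(z,1)}+\frac{24}b\log\frac b{(b,c)}+\frac{48\pi}b\,\alpha\Big(\frac{ny}6\Big)\bigg)
\]
to $I_n(y)$. The quantity $\eps(Q)\int_{C_Q}f_Q\,dz/Q(z,1)$ depends only on the $\Gamma^*$-orbit of $Q$, so the cycle integrals give $\Tr_n(f)$. By \eqref{eq:hstar}, we have now obtained every term in the proposition except $\delta_{n,1}E(y)$.

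Next we check that $K$ is integrable on $\Gamma_\infty\backslash\H$. On $U_\infty$, \eqref{eq:cusp} gives
\[
K=\psi\cdot\big(\Theta_n^\infty-2\chi_{12}(b)v\big)+2\chi_{12}(b)\,v\,(\psi-f)\ll ve^{-2\pi v}.
\]
Outside $U_\infty$ we have $\psi\ll v$. Since $\Theta_n^\infty$ has constant sign, $\int_0^1|\Theta_n^\infty|\,du=2v$, and so $\int_0^1|K|\,du\ll v^2$ there. Thus the second sum unfolds, and it contributes $\frac1{2\pi}\int_{\Gamma_\infty\backslash\H}K\,d\nu$.

The constant term of $f$ is $12$, so the terms containing $\mathbf 1_{U_\infty}$ cancel in the integral over $u$. By \eqref{eq:cusp}, what remains is
\[
\int_0^1K\,du=\int_0^1\phi\,\Theta_n^\infty\,du=\delta_{n,1}\cdot4v\sinh(2\pi v)\,e^{-6\pi v^2/y},
\]
because only a term with $mb=1$ survives. For $n=1$, the substitution $v=w\sqrt y$ turns the contribution into
\[
\frac2\pi\int_0^\infty\sinh(2\pi w\sqrt y)\,e^{-6\pi w^2}\,\frac{dw}w.
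\]
This tends to $0$ as $y\to0$, and its derivative in $y$ is
\[
\frac2{\sqrt y}\int_0^\infty\cosh(2\pi w\sqrt y)\,e^{-6\pi w^2}\,dw=\frac{e^{\pi y/6}}{\sqrt{6y}}.
\]
By \eqref{eq:E}, it equals $E(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:pos}, \eqref{eq:neg}, and Proposition~\ref{prop:square}, the series \eqref{eq:H} is the Fourier expansion of $I$. Proposition~\ref{prop:I} then shows that it converges absolutely, and that $\bh=I$ is real analytic and has weight $\frac12$ and multiplier $\chi$. The functions $\alpha(y)$ and $e^y\beta_{1/2}(y)$ are positive and decreasing, so absolute convergence at $y=1$ gives $\bh=E(y)q^{1/24}+O(1)$ for $y\geq1$. Hence the growth is at most exponential.

Since $\bh$ is smooth, we may differentiate its Fourier expansion termwise, using
\[
\xi_{\frac12}\big(I_n(y)q^{\frac n{24}}\big)=\sqrt y\;\overline{I_n'(y)}\,e^{-\pi ny/6}\,q^{-\frac n{24}}.
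\]
Rescaling $t$ in \eqref{eq:special} and differentiating, we obtain
\[
\alpha'(y)=-\frac1{4\pi^{3/2}y}\int_0^\infty\frac{e^{-t}\sqrt t}{\pi y+t}\,dt=\frac{e^{\pi y}}{4\sqrt y}\,\beta_{\frac32}(\pi y).
\]
The second equality is the case $a=-\frac12$ of the formula $\Gamma(a,w)=\frac{w^ae^{-w}}{\Gamma(1-a)}\int_0^\infty\frac{t^{-a}e^{-t}}{w+t}\,dt$, valid for $a<1$ and $w>0$ \cite[(8.6.4)]{DLMF}. With \eqref{eq:E} and $\beta_{1/2}'(y)=-e^{-y}/\sqrt{\pi y}$, this gives
\begin{equation}\label{eq:xiH}
\xi_{\frac12}\bh=\frac1{\sqrt6}\,q^{-\frac1{24}}-\frac1{\sqrt6}\sum_{n<0}\overline{\Tr_n(f)}\,q^{\frac{|n|}{24}}+\sqrt6\sum_{b\geq1}\chi_{12}(b)\,b\,\beta_{\frac32}\Big(\frac{\pi b^2y}6\Big)q^{-\frac{b^2}{24}}.
\end{equation}
Comparison with \eqref{eq:F} shows that $G:=\xi_{1/2}\bh+2\sqrt6F$ is a convergent series in positive powers of $q^{1/24}$ with constant coefficients. In particular $G$ is holomorphic, so
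\[
\Delta_{\frac12}\bh=2\sqrt6\,\xi_{\frac32}F=-\frac3\pi\,\eta,
\]
and $\bh$ has depth $\frac32$. We finish as in \cite{AAS}. The function $\xi_{1/2}\bh$ has weight $\frac32$ and multiplier $\bar\chi$, so by \eqref{eq:bringmann} the product $\eta G$ is a cusp form of weight $2$ on $\SL_2(\Z)$. Therefore $G=0$.
\end{proof}

The argument did not use the algebraic formula $\Tr_n(f)=12\,s\big(\frac{1-n}{24}\big)$, $n<0$, of Ahlgren and Andersen \cite{AA}. That formula now follows by comparing \eqref{eq:xiH} with \eqref{eq:F}.

\begin{thebibliography}{99}

\bibitem{AA}
S.~Ahlgren and N.~Andersen.
Algebraic and transcendental formulas for the smallest parts function.
\emph{Adv. Math.}, 289:411--437, 2016.

\bibitem{AAS}
S.~Ahlgren, N.~Andersen, and D.~Samart.
A polyharmonic Maass form of depth $3/2$ for $\SL_2(\Z)$.
\emph{J. Math. Anal. Appl.}, 468(2):1018--1042, 2018. References are to arXiv:1707.06117.

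\bibitem{An1}
N.~Andersen.
Periods of the $j$-function along infinite geodesics and mock modular forms.
\emph{Bull. Lond. Math. Soc.}, 47(3):407--417, 2015.

\bibitem{An2}
N.~Andersen.
Singular invariants and coefficients of harmonic weak Maass forms of weight $5/2$.
\emph{Forum Math.}, 29(1):7--29, 2017.

\bibitem{Ar}
J.~Arthur.
A trace formula for reductive groups II: applications of a truncation operator.
\emph{Compositio Math.}, 40(1):87--121, 1980.

\bibitem{Br}
K.~Bringmann.
On the explicit construction of higher deformations of partition statistics.
\emph{Duke Math. J.}, 144(2):195--233, 2008.

\bibitem{BFI}
J.~H. Bruinier, J.~Funke, and \"O.~Imamo\=glu.
Regularized theta liftings and periods of modular functions.
\emph{J. Reine Angew. Math.}, 703:43--93, 2015.

\bibitem{BO}
J.~H. Bruinier and K.~Ono.
Algebraic formulas for the coefficients of half-integral weight harmonic weak Maass forms.
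\emph{Adv. Math.}, 246:198--219, 2013.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}. https://dlmf.nist.gov/.

\bibitem{Du}
W.~Duke.
Hyperbolic distribution problems and half-integral weight Maass forms.
\emph{Invent. Math.}, 92(1):73--90, 1988.

\bibitem{DIT}
W.~Duke, \"O.~Imamo\=glu, and \'A.~T\'oth.
Cycle integrals of the $j$-function and mock modular forms.
\emph{Ann. of Math. (2)}, 173(2):947--981, 2011.

\bibitem{GT}
A.~Gutierrez Terradillos.
A truncated Siegel--Weil formula and Borcherds forms.
arXiv:2207.13961.

\bibitem{KS}
S.~Katok and P.~Sarnak.
Heegner points, cycles and Maass forms.
\emph{Israel J. Math.}, 84:193--227, 1993.

\bibitem{Ma}
H.~Maass.
\"Uber die r\"aumliche Verteilung der Punkte in Gittern mit indefiniter Metrik.
\emph{Math. Ann.}, 138:287--315, 1959.

\bibitem{Mat}
T.~Matsusaka.
Traces of CM values and cycle integrals of polyharmonic Maass forms.
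arXiv:1805.02064.

\bibitem{Z1}
D.~Zagier.
Nombres de classes et formes modulaires de poids $3/2$.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 281(21):A883--A886, 1975.

\bibitem{Z2}
D.~Zagier.
The Rankin--Selberg method for automorphic functions which are not of rapid decay.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 28(3):415--437, 1981.

\end{thebibliography}

\end{document}
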